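\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\res}{Res}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Representation Spheres, Joins, and the Bouc Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a field $k$ of characteristic $p$, the Bouc
homomorphism assigns an element of the Dade group of $G$ to each superclass
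function on the $p$-subgroups of $G$. Gelvin and Yal\c{c}\i n proved that it
vanishes on the dimension functions of $k$-oriented real representations.
We give a short, elementary proof of their theorem. The main step is a general
position argument showing that a representation sphere is, up to homotopy, an
equivariant retract of a join of finite $G$-sets with the same dimension function.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a field $k$ of characteristic $p$, a finite group $G$, and a
Sylow $p$-subgroup $S$ of $G$. All modules and representations are
finite-dimensional, and all $G$-sets are finite. We write $L\mid M$ if $L$ is
isomorphic to a direct summand of $M$.

The Dade group of a $p$-group consists of classes of endo-permutation modules
under tensor product. Lassueur \cite{Lassueur} extended this construction to all
finite groups, and Gelvin and Yal\c{c}\i n \cite{GY} described the resulting group
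$D(G)$ in terms of \emph{capped Dade modules}. The basic examples go back to
Alperin \cite{Alperin}. For a nonempty $G$-set $X$, the \emph{relative syzygy}
$\Delta(X)$ is the kernel of the augmentation $\varepsilon\colon kX\to k$. One
puts $\Omega_X=[\Delta(X)]\in D(G)$ if $X^S=\emptyset$, and $\Omega_X=0$
otherwise. These elements generate a subgroup $D^\Omega(G)$.

Let $C(G,p)$ be the group of conjugation-invariant integer-valued functions on the
$p$-subgroups of $G$. Define $\omega_X\in C(G,p)$ by $\omega_X(P)=1$ if
$X^P\neq\emptyset$, and $\omega_X(P)=0$ otherwise. The \emph{Bouc homomorphism}
\[
\Psi_G\colon C(G,p)\to D^\Omega(G)
\]
is the unique homomorphism with $\Psi_G(\omega_X)=\Omega_X$ for all nonempty $X$.
It was constructed in \cite{Bouc-Remark} for $p$-groups and in \cite{GY} in
general. Its kernel records the relations among relative syzygies, and real
representations are a source of such relations.

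\begin{definition}\label{def:oriented}
Let $V$ be a real representation of $G$. Its \emph{dimension function}
$\Dim V\in C(G,p)$ is $P\mapsto\dim V^P$. Its \emph{orientation module} $o(V)$ is
the one-dimensional $kG$-module on which $g$ acts by the sign of $\det(g|_V)$; in
particular $o(0)=k$. We call $V$ \emph{$k$-oriented} if $N_G(P)$ acts trivially on
$o(V^P)$ for every $p$-subgroup $P$. The Grothendieck group of $k$-oriented
representations is denoted by $R^+_\RR(G,k)$.
\end{definition}

The module $o(V^P)$ is the reduced homology of the unit sphere $S(V^P)$ with
coefficients in $k$, so this agrees with \cite[Definition 1.5]{GY}. Our purpose is
to give a simple proof of the main theorem of that paper.

\begin{theorem}[{Gelvin--Yal\c{c}\i n \cite[Theorem 1.6]{GY}}]\label{thm:main}
The composite
\[
R^+_\RR(G,k)\xrightarrow{\ \Dim\ }C(G,p)\xrightarrow{\ \Psi_G\ }D^\Omega(G)
\]
is zero.
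\end{theorem}

For $p$-groups this follows from the computation of $\ker\Psi_G$ by Bouc and
Yal\c{c}\i n \cite{BY}, and a topological proof appears in \cite{Yalcin}. The
proof in \cite{GY} extends the topological one. It regards the chains on $S(V)$ as
a complex over the orbit category and climbs this complex one degree at a time
with a relative Schanuel lemma. To start the climb it uses Bouc's criterion for
finite projective dimension \cite{Bouc-Resolutions}, Brauer quotients, and the
Green correspondence.

A second route is offered by Miller's theory of relatively endotrivial complexes
\cite{Miller-Relative,Miller-Classification}. The complexes of $p$-permutation
modules relevant here are determined, up to equivalence and a trivial source
factor, by the degrees in which their Brauer quotients have homology. This allows
one to compare the chains on $S(V)$ with a tensor product of the complexes
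$k[G/P]\to k$ and their duals (see \cite[Section 2]{Miller-Classification}).
Miller also determines $\ker\Psi_G$ completely, a result that we do not reprove.

We use none of this machinery. Instead we obtain the required direct summand in a
single step from the following statement, in which the prime $p$ plays no role.

\begin{theorem}\label{thm:join}
Let $W$ be an $n$-dimensional real representation of a finite group $G$. There are
nonempty $G$-sets $X_1,\dots,X_n$ such that
\begin{enumerate}
\item[(i)] for every $H\le G$, we have $X_i^H\neq\emptyset$ if and only if
$\dim W^H\ge i$;
\item[(ii)] $o(W)\mid\Delta(X_1)\otimes\cdots\otimes\Delta(X_n)$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sect:joins}. We take $X_i$ to be the set of
$(i-1)$-simplices in a triangulation of the sphere. The barycentric subdivision is
then a subcomplex of the join $X_1*\cdots*X_n$, and the choice of a generic point
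in each simplex gives a map back to the sphere. When $V^S=0$, Theorem
\ref{thm:join} gives $\Psi_G(\Dim V)=[o(V)]$ at once. In Section
\ref{sect:dimension} we deduce Theorem \ref{thm:main} by applying Theorem
\ref{thm:join} to the action of $N_G(S)$ on $V/V^S$.

Joins of $G$-sets are already used in \cite{Yalcin} and \cite[Section 7]{GY} to
realize tensor products of relative syzygies, and the idea of expressing $\Dim V$
through the $G$-sets of cells comes from the same papers. Mapping a barycentric
subdivision into a join, and putting equivariant piecewise linear maps in general
position, are familiar devices from Borsuk--Ulam theory \cite{Matousek,Musin}. Our
contribution is the retraction of the join onto the sphere, which we have not seen
elsewhere, and its use in place of the homological algebra.

Section \ref{sect:syzygies} contains known material. It verifies that the objects
in Theorem \ref{thm:main} are well defined, so that no result of the papers above
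has to be assumed.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Relative syzygies and the Bouc homomorphism}\label{sect:syzygies}

This section constructs $D(G)$, $\Omega_X$, and $\Psi_G$. The results are due to
Alperin and Bouc for $p$-groups \cite{Alperin,Bouc-Tensor,Bouc-Remark}; for
general $G$ see \cite{Lassueur} and \cite[Sections 2, 5, 6]{GY}. A reader who
accepts these constructions needs only \eqref{eq:summand} and Lemma
\ref{lem:subset}.

Let $\cT$ be the class of $kG$-modules isomorphic to $k^a\oplus U$, where $a\ge0$
and $U$ is a $p$-permutation module with no indecomposable summand of vertex $S$.
Such modules $U$ are exactly the summands of the permutation modules $kZ$ with
$Z^S=\emptyset$. Hence $\cT$ is closed under direct sums, duals, tensor products,
and, by the Krull--Schmidt theorem, direct summands.

A $kG$-module $M$ is a \emph{Dade module} if $M^*\otimes M\in\cT$, and it is
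\emph{capped} if moreover $k\mid M^*\otimes M$. Capped Dade modules $L$ and $M$
are \emph{equivalent} if $L\oplus M$ is a Dade module, that is, if
$L^*\otimes M\in\cT$. This relation is transitive because
$L^*\otimes M'\mid(L^*\otimes M)\otimes(M^*\otimes M')$ when $M$ is capped. The
classes form an abelian group $D(G)$ under tensor product, with zero $[k]$ and
$-[M]=[M^*]$. For capped Dade modules we have
\begin{equation}\label{eq:summand}
L\mid M\quad\Longrightarrow\quad[L]=[M],
\end{equation}
since $L^*\otimes M$ is then a summand of $M^*\otimes M$.

From now on all $G$-sets are nonempty. The first lemma is Alperin's, and the proof
below is standard (compare \cite[Section 3]{Huang}).

\begin{lemma}\label{lem:Alperin}
If $X^S=\emptyset$, then $\Delta(X)$ is a capped Dade module.
\end{lemma}

\begin{proof}
Put $s=\sum_{x\in X}x$. The tensor product of the complex $kX\to k$ with its dual
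is
\[
kX\xrightarrow{\ \alpha\ }(kX\otimes kX)\oplus k\xrightarrow{\ \beta\ }kX,
\]
where $\alpha(x)=(x\otimes s,1)$ and $\beta(x\otimes y,c)=y-cs$. Its only homology
is $\Delta(X)\otimes\Delta(X)^*$, in the middle. The map
$(x\otimes y,c)\mapsto\delta_{xy}x$ is a left inverse of $\alpha$, and
$y\mapsto(y\otimes y,0)$ is a right inverse of $\beta$. Therefore
\[
k[X\times X]\oplus k\cong kX\oplus\bigl(\Delta(X)\otimes\Delta(X)^*\bigr)\oplus kX.
\]
The left side lies in $\cT$ and $k\nmid kX$, so the Krull--Schmidt theorem gives
the claim.
\end{proof}

\begin{lemma}\label{lem:subset}
If $X\subseteq Y$ are $G$-sets with $\omega_X=\omega_Y$, then
$\Delta(X)\mid\Delta(Y)$.
\end{lemma}

\begin{proof}
The stabilizer in $S$ of any point of $Y$ fixes a point of $X$. So the identity of
$X$ extends, orbit by orbit, to an $S$-map $Y\to X$. This induces a $kS$-linear
retraction $r\colon\Delta(Y)\to\Delta(X)$, and
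$[G:S]^{-1}\sum_{gS\in G/S}grg^{-1}$ is a $kG$-linear retraction.
\end{proof}

\begin{lemma}\label{lem:product}
For all $G$-sets $X$ and $Y$, we have
\[
\Delta(X)\otimes\Delta(Y)\mid\Delta(X\amalg Y)\otimes\Delta(X\times Y).
\]
\end{lemma}

\begin{proof}
Call the two modules $A\subseteq kX\otimes kY$ and
$B\subseteq k[X\amalg Y]\otimes k[X\times Y]$. Note that $A$ is the kernel of
$\partial\colon kX\otimes kY\to k[X\amalg Y]$, $x\otimes y\mapsto x-y$. Define
$kG$-maps in both directions between the ambient modules by
\begin{gather*}
\iota(x\otimes y)=(x-y)\otimes(x,y),\\
\rho(x'\otimes(x,y))=x'\otimes y,\qquad \rho(y'\otimes(x,y))=x\otimes(y-y'),
\end{gather*}
for $x,x'\in X$ and $y,y'\in Y$. Then $\rho\iota$ is the identity. We have
$(\varepsilon\otimes1)\iota=0$ and $(1\otimes\varepsilon)\iota=\partial$, so
$\iota(A)\subseteq B$. Finally, $\partial\rho(u\otimes(x,y))=u-y$ for every
$u\in X\amalg Y$. Thus $\partial\rho$ is the difference of $1\otimes\varepsilon$
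and a map factoring through $\varepsilon\otimes1$, and so $\rho(B)\subseteq A$.
\end{proof}

\begin{proposition}\label{pro:Bouc}
There is a unique homomorphism $\Psi_G\colon C(G,p)\to D^\Omega(G)$ such that
$\Psi_G(\omega_X)=\Omega_X$ for every $G$-set $X$.
\end{proposition}

\begin{proof}
As $P$ runs over the $p$-subgroups up to conjugacy, the functions $\omega_{G/P}$
have a unitriangular matrix of values, so they form a $\ZZ$-basis of $C(G,p)$.
Define $\Psi_G(\omega_{G/P})=\Omega_{G/P}$. If $X^S\neq\emptyset$, then
$\omega_X=\omega_{G/S}$ and $\Psi_G(\omega_X)=0=\Omega_X$.

For $G$-sets without $S$-fixed points, $\omega_X=\omega_{X'}$ implies
$\Omega_X=\Omega_{X\amalg X'}=\Omega_{X'}$, by Lemma \ref{lem:subset} and
\eqref{eq:summand}. We may therefore assume that $X=\coprod_{j=1}^tG/P_j$, where
the $P_j$ represent the conjugacy classes of maximal members of the support of
$\omega_X$. We use induction on the size of this support. If $t=1$ there is
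nothing to prove. Otherwise write $X=Y\amalg Z$ with $Y=G/P_1$. Then
\[
\omega_X=\omega_Y+\omega_Z-\omega_{Y\times Z},\qquad
\Omega_X=\Omega_Y+\Omega_Z-\Omega_{Y\times Z},
\]
the second equality by Lemma \ref{lem:product} and \eqref{eq:summand}. The three
functions on the right of the first equality have smaller support than
$\omega_X$, so the induction hypothesis applies.
\end{proof}

\section{Representation spheres and joins of $G$-sets}\label{sect:joins}

We now construct the retraction on which the paper rests.

\begin{proof}[Proof of Theorem \ref{thm:join}]
For $n=0$ both modules in (ii) are $k$, so let $n\ge1$. Choose a $G$-invariant
convex polytope in $W$ with $0$ in its interior, such as the convex hull of the
orbits of a basis and its negative. Let $K$ be the barycentric subdivision of its
boundary, and let $X_i$ be the $G$-set of simplices of $K$ with $i$ vertices. The
inclusion $|K|\subset W\setminus\{0\}$ is a homotopy equivalence. Each
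$\sigma\in X_i$ spans a linear subspace of dimension $i$, since it lies in an
affine hyperplane missing $0$. The stabilizer of $\sigma$ fixes it pointwise, since
its vertices are barycenters of faces of different dimensions.

\smallskip
(i) If $H$ fixes some $\sigma\in X_i$, then $\sigma\subset W^H$, so
$\dim W^H\ge i$. Conversely, suppose that $\dim W^H\ge i$. Each point of
$|K|\cap W^H$ lies in the relative interior of a unique simplex, and $H$ fixes
this simplex. So $W^H$ is the union of the spans of the finitely many $H$-fixed
simplices, and one of these simplices must span $W^H$. Any of its faces with $i$
vertices lies in $X_i^H$.

\smallskip
(ii) We first choose a point $v_\sigma\in\sigma$ in each simplex of $K$, with
$v_{g\sigma}=gv_\sigma$, such that for every $i$,
\begin{equation}\label{eq:generic}
v_{\sigma_1},\dots,v_{\sigma_i}\text{ are linearly independent for all }
\sigma_1\in X_1,\dots,\sigma_i\in X_i.
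\end{equation}
Suppose this has been done for $X_1,\dots,X_{i-1}$. Let $E$ be the union of the
spans of the tuples $(v_{\sigma_1},\dots,v_{\sigma_{i-1}})$ with
$\sigma_j\in X_j$, where $E=\{0\}$ if $i=1$. Then $E$ is a $G$-invariant finite
union of subspaces of dimension $i-1$. None of these subspaces contains a simplex
$\sigma\in X_i$, so together they do not cover it. Pick
$v_\sigma\in\sigma\setminus E$ for one $\sigma$ in each orbit of $X_i$, and set
$v_{g\sigma}=gv_\sigma$. This is well defined because the stabilizer of $\sigma$
fixes it pointwise, and \eqref{eq:generic} holds because $E$ is $G$-invariant.

Let $J=X_1*\cdots*X_n$ be the simplicial complex whose simplices are the subsets
of $\coprod_iX_i$ with at most one element in each $X_i$. Extend
$\sigma\mapsto v_\sigma$ affinely over the simplices of $J$. By
\eqref{eq:generic} the image misses the origin, so we obtain a $G$-map
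\[
r\colon|J|\to W\setminus\{0\}.
\]
The chains of simplices of $K$ form a $G$-subcomplex $K'\subseteq J$, which is the
barycentric subdivision of $K$. Identify $|K'|$ with $|K|$. Then $r$ maps each
simplex $\tau$ of $K$ into itself, because $\tau$ is convex and contains
$v_\sigma$ for each of its faces $\sigma$. So the restriction of $r$ to $|K'|$ is
homotopic, along straight lines, to the inclusion $|K|\subset W\setminus\{0\}$.
Hence the composite of $kG$-maps
\[
\widetilde H_{n-1}(K';k)\longrightarrow\widetilde H_{n-1}(J;k)
\xrightarrow{\ r_*\ }\widetilde H_{n-1}(W\setminus\{0\};k)\cong o(W)
\]
is an isomorphism, and $o(W)\mid\widetilde H_{n-1}(J;k)$.

Finally, order the vertices of each simplex of $J$ by the index $i$; the group $G$
preserves this order. The augmented chain complex of $J$ is then, up to a shift,
the tensor product of the complexes $kX_i\xrightarrow{\varepsilon}k$. Its top
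homology $\widetilde H_{n-1}(J;k)$ is therefore
$\Delta(X_1)\otimes\cdots\otimes\Delta(X_n)$.
\end{proof}

\begin{example}
Suppose that $W^S=0$. By (i), we have $X_i^S=\emptyset$ for all $i$ and
$\Dim W=\sum_i\omega_{X_i}$. So (ii) and \eqref{eq:summand} give
$\Psi_G(\Dim W)=[o(W)]$. For instance, take $p=3$ and let $G=\Sigma_3$ act on the
plane as the symmetry group of a triangle. Then $\Dim W=2\omega_{G/1}$, and hence
$2\Omega_{G/1}$ is the class of the sign module. This agrees with the matrix
calculation in \cite[Section 5]{GY}.
\end{example}

\section{Dimension functions of $k$-oriented representations}\label{sect:dimension}

To allow $S$-fixed vectors we pass to the normalizer $N=N_G(S)$. Note that every
$p$-subgroup of $N$ lies in $S$. The following lemma is a special case of the
Burry--Carlson--Puig theorem \cite{BC}, and it has a direct proof.

\begin{lemma}\label{lem:normalizer}
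Let $M$ be a $kG$-module. If $k\mid\res^G_NM$, then $k\mid M$.
\end{lemma}

\begin{proof}
Choose $N$-invariant elements $z\in M$ and $\lambda\in M^*$ with $\lambda(z)=1$.
The sums $z'=\sum gz$ and $\lambda'=\sum g\lambda$, taken over $gN\in G/N$, are
$G$-invariant. The function $gN\mapsto\lambda(gz)$ is constant on $S$-orbits. If
$S$ fixes $gN$, then $g^{-1}Sg\le N$, which forces $g\in N$. Thus every orbit
other than $\{N\}$ has length divisible by $p$, and $\lambda(z')=\lambda(z)=1$.
Hence $\lambda'(z')=[G:N]\neq0$ in $k$, and $M=kz'\oplus\ker\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By additivity, it suffices to show that $\Psi_G(\Dim V)=0$ for each $k$-oriented
representation $V$. Consider the $N$-representation $W=V/V^S$, and put
$m=\dim V^S$ and $n=\dim W$. Since $N$ acts trivially on $o(V)$ and on $o(V^S)$,
we have $o(W)\cong k$. Let $X_1,\dots,X_n$ be the $N$-sets that Theorem
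\ref{thm:join} provides for $W$, and put
\[
Y_i=G\times_NX_i,\qquad M=\Delta(Y_1)\otimes\cdots\otimes\Delta(Y_n).
\]

A $p$-subgroup $P\le G$ fixes a point of $Y_i$ exactly when some $G$-conjugate
$Q$ of $P$ lies in $N$ and fixes a point of $X_i$. Conjugates $Q\le N$ exist by
Sylow's theorem. Each of them lies in $S$, so it satisfies
$\dim W^Q=\dim V^P-m$. By Theorem \ref{thm:join}(i),
\begin{equation}\label{eq:fixed}
Y_i^P\neq\emptyset\quad\Longleftrightarrow\quad\dim V^P\ge m+i.
\end{equation}
Thus $Y_i^S=\emptyset$ and, since $m\le\dim V^P\le m+n$ for all $P$, we have
$\Dim V=m\,\omega_{G/S}+\sum_i\omega_{Y_i}$. It follows that
\[
\Psi_G(\Dim V)=\sum_{i=1}^n\Omega_{Y_i}=[M].
\]

By \eqref{eq:fixed} and Theorem \ref{thm:join}(i), a subgroup of $S$ has a fixed
point in $Y_i$ if and only if it has one in the $N$-subset $X_i\subseteq Y_i$. So
Lemma \ref{lem:subset}, applied to the group $N$, gives
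$\Delta(X_i)\mid\res^G_N\Delta(Y_i)$. Together with Theorem \ref{thm:join}(ii)
this yields
\begin{equation}\label{eq:chain}
o(W)\ \big|\ \Delta(X_1)\otimes\cdots\otimes\Delta(X_n)\ \big|\ \res^G_NM.
\end{equation}
As $o(W)\cong k$, Lemma \ref{lem:normalizer} shows that $k\mid M$. Hence
$[M]=[k]=0$ by \eqref{eq:summand}.
\end{proof}

The orientation hypothesis entered only through the isomorphism $o(W)\cong k$, and
this condition is also necessary.

\begin{corollary}
Let $V$ be any real representation of $G$. Then $\Psi_G(\Dim V)=0$ if and only if
$N_G(S)$ acts trivially on $o(V/V^S)$.
\end{corollary}

\begin{proof}
The equality $\Psi_G(\Dim V)=[M]$ and \eqref{eq:chain} hold for every $V$, and
sufficiency was shown above. If $[M]=0$, then $M\in\cT$, so $M\mid k^a\oplus kZ$
for some $a$ and some possibly empty $G$-set $Z$ with $Z^S=\emptyset$. By
\eqref{eq:chain}, $o(W)$ is a summand of $k^a\oplus\res^G_NkZ$. Being
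one-dimensional, it has vertex $S$, so it is not a summand of $\res^G_NkZ$.
Therefore $o(W)\cong k$.
\end{proof}

\end{document}
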